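\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\lmbs}{\texttt{LMBS}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\mat}{\mathcal{M}}
\newcommand{\cov}{\mathcal{A}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbf{Pr}}

\title{Laminar Bayesian Online Selection with Rounded Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A vendor receives offers in a known order and must answer each one immediately. The offers are independent with known distributions, and the accepted ones must satisfy laminar capacity constraints. DeHaan and Pashkovich proved that the optimal online policy admits a Polynomial-Time Approximation Scheme (PTAS) when the order is ``left-to-right.'' Their proof rounds a linear program and rests on a concentration property of optimal policies.

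We give an elementary one-page proof. We count the accepted offers, express each constraint as a quota on this count, and round the quotas down. The usual dynamic program then has polynomially many states, and it yields a deterministic policy.

DeHaan and Pashkovich also treat orders that are close to left-to-right. We cover these by a separate argument, which gives a PTAS for every arrival order.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose that a vendor meets clients one after another, and may serve only so many of them per day, per month and per year. The vendor knows the distribution of each client's offer, but learns the offer itself only when the client appears. Since the limits are nested, the sets of clients that can be served form a laminar matroid.

There are two common benchmarks for such a vendor. The \emph{prophet} sees all offers in advance. Half of the prophet's expected gain is attainable for a single item~\cite{KS} and for every matroid~\cite{KW}, and this factor is tight. The \emph{philosopher} has only the vendor's information, but can afford to compute an optimal online policy. Against the philosopher the only obstacle is computational, so one can hope to lose an arbitrarily small fraction of the gain in polynomial time. DeHaan and Pashkovich~\cite{DP} showed that this is possible for laminar matroids whenever the clients in each constraint arrive consecutively. Such arrival orders are called \emph{left-to-right}. The purpose of this paper is to give a short proof of their theorem.

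\subsection{Our Results}

We prove that laminar Bayesian online selection with a left-to-right order admits a PTAS, with no restriction on the laminar family or its capacities, see Theorem~\ref{thm:main}. This is the main result of~\cite[Theorem~2]{DP}, obtained with a different algorithm. Our policy is deterministic. For $n$ elements and error $\epsilon$, it comes from a dynamic program with $n^{\mathcal O(\epsilon^{-1}\log(1/\epsilon))}$ states, whereas the bound in~\cite{DP} is $n^{\mathcal O(\epsilon^{-4})}$ states. The entire proof is in Section~\ref{sec:ltr}.

Anari, Niazadeh, Saberi and Shameli~\cite{ANSS} had earlier given a PTAS for laminar families of constant depth and for production constrained selection. Both cases are contained in an extension~\cite[Theorem~3]{DP}, which allows each element to lie in a constant number of constraints within which the order is not left-to-right. In Section~\ref{sec:general} we recover this extension by giving a PTAS for \emph{all} arrival orders, see Theorem~\ref{thm:general}. To our knowledge, the general case was open. This second scheme has a much worse dependence on $\epsilon$, and Section~\ref{sec:ltr} does not use it. We do not revisit the hardness results of~\cite{DP} for graphic matroids.

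\subsection{Our Techniques}

\subsubsection{PTAS for Left-to-Right Orders}
We start from the quasi-polynomial warm-up in~\cite[Section~3.1]{DP}. There, the capacities are separated geometrically, so that $\mathcal O(\epsilon^{-1}\log n)$ constraints matter at any time, and a dynamic program stores the remaining capacity of each. To reach polynomial time, DeHaan and Pashkovich leave this approach for the linear program of~\cite{ANSS}. Their analysis uses Lagrangian duality, an exchange inequality for the value function, a coupling of optimal policies, and a bound on exponential moments.

We need none of these steps, because the warm-up can be made polynomial. It suffices that each of the logarithmically many constraints contributes a \emph{constant} number of possibilities to the state. Rounding the remaining capacities after every selection would let errors accumulate. However, in a left-to-right order a constraint only says that the total number of selections must stay within some quota until the constraint expires. This quota is fixed when the constraint begins, so we can round it once. To pay for the rounding, we periodically skip selections of the philosopher. Each constraint sees consecutive selections, so the skipping frees the required space in all constraints simultaneously and with certainty.

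\subsubsection{PTAS for Arbitrary Orders}
Here we do use the linear program of~\cite{ANSS}, which enforces constraints of small capacity exactly and the others in expectation. The obstacle identified in~\cite{DP} is that the number of elements selected by an optimal policy need not be concentrated. This matters when a part of the instance with its own policy lies in a constraint of comparable capacity. An averaging argument finds a range of capacities in which we can nearly afford to reserve the full capacity of every such part. Constraints above that range are so large that Chebyshev's inequality suffices.

\subsection{Further Related Work}

Several ingredients of our proofs are familiar from other settings. Periodic skipping with a random offset is the shifting technique of Baker~\cite{Baker} and of Hochbaum and Maass~\cite{HM}. Tracking a counter at geometrically spaced precisions is the idea behind approximate counting in sliding windows~\cite{DGIM,GT}. In Section~\ref{sec:general}, the cost of a cover is modelled on Edmonds' formula for the rank of a vector in a polymatroid~\cite{Edmonds}, and random thinning followed by greedy selection is standard in contention resolution~\cite{FSZ}. We prove everything that we use.

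The philosopher benchmark has also been studied for matchings~\cite{PPSW}, random arrival orders~\cite{DGRTT} and divisible items~\cite{OSS}. Approximation schemes for other classes of stochastic dynamic programs appear in~\cite{FLX,HKLOS}.

\section{Problem Definition and Preliminaries}

We follow the terminology of~\cite{DP}. A \emph{laminar matroid} $\mat=(U,\lam,c)$ is given by a set $U=\{u_1,\ldots,u_n\}$ of \emph{elements}, a family $\lam$ of subsets of $U$ called \emph{bins}, and integer capacities $c(B)$ for $B\in\lam$. Any two bins are disjoint or nested. A set $I\subseteq U$ is \emph{independent} if $|I\cap B|\le c(B)$ for every bin $B$. After deleting the elements in bins of capacity zero, we may assume that every bin $B$ is nonempty and that $1\le c(B)\le n$.

In \textsc{Laminar Matroid Bayesian Selection} (\lmbs), each element $u_t$ has a nonnegative random value $v_t$. The values are independent. As in~\cite{DP}, each distribution is given as an explicit list of values and probabilities. The elements arrive in the known order $u_1,\ldots,u_n$. An \emph{online policy}, which may be randomized, sees $v_t$ when $u_t$ arrives and irrevocably selects or rejects $u_t$. The selected set must be independent, and its total value is the \emph{gain}. We write $OPT$ for the largest expected gain of an online policy.

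For each fixed $\epsilon>0$, a PTAS computes and runs in polynomial time an online policy with expected gain at least $(1-\epsilon)\cdot OPT$.

\section{Left-to-Right Laminar Bayesian Selection}\label{sec:ltr}

\begin{definition}
An \lmbs{} instance is \emph{left-to-right} if every bin has the form $\{u_a,u_{a+1},\ldots,u_b\}$.
\end{definition}

Throughout this section, we fix a left-to-right instance and $\epsilon\in(0,1/2]$, and we let $q:=\lceil 2/\epsilon\rceil$.

\subsection{Rounded Quotas and Algorithm}

\subsubsection{Classes of Bins}
Define integers $k_i$ and $g_i$ by
\[
k_1:=1,\qquad g_i:=1+\lfloor k_i/q\rfloor,\qquad k_{i+1}:=k_i+g_i\,.
\]
A bin $B$ has \emph{class} $i$ if $k_i\le c(B)<k_{i+1}$. Since $k_{i+1}>(1+1/q)k_i$, the number of classes that occur is $m=\mathcal O(q\log n)$. Let $\lam'$ consist of the bins that are inclusion-wise maximal within their class. By laminarity, each element lies in at most one bin of $\lam'$ from each class.

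\subsubsection{Quotas}
Consider a set $I\subseteq U$ and a bin $B\in\lam'$ of class $i$. Let $N_B(I)$ be the number of elements of $I$ that arrive before the first element of $B$. The \emph{quota} $d_B(I)$ is $N_B(I)+k_i$ rounded down to a multiple of $g_i$. Thus,
\begin{equation}\label{eq:quota}
0\;\le\; k_i-(g_i-1)\;\le\; d_B(I)-N_B(I)\;\le\; k_i\,.
\end{equation}
We call $I$ \emph{admissible} if
\[
N_B(I)+|I\cap B|\le d_B(I)\qquad\text{for all }B\in\lam'\,.
\]
A policy is admissible if the set that it selects is always admissible.

Every admissible set $I$ is independent. Indeed, a bin $A\in\lam$ of class $i$ is contained in some $B\in\lam'$ of class $i$, and~\eqref{eq:quota} gives $|I\cap A|\le|I\cap B|\le k_i\le c(A)$.

\subsubsection{Algorithm}
Our algorithm computes an admissible policy of maximum expected gain and runs it.

\subsection{Analysis}

\subsubsection{Number of States}
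We first show that the algorithm can be implemented in polynomial time.

\begin{lemma}\label{lem:dp}
A deterministic policy that is optimal among all admissible policies can be computed by a dynamic program with $n^{\mathcal O(q\log q)}$ states.
\end{lemma}

\begin{proof}
The \emph{state} upon the arrival of $u_t$ consists of the number $N$ of elements selected so far and the quotas $d_B$ of the bins $B\in\lam'$ containing $u_t$. Since the order is left-to-right, $N_B(I)+|I\cap B|$ is the value of $N$ just after the last element of $B$. By~\eqref{eq:quota}, we have $N\le d_B$ when $B$ begins. Hence, a policy is admissible exactly when it selects only in states where $N$ is smaller than all stored quotas.

The state $s$ at $u_t$ and the decision on $u_t$ determine the next state. Indeed, a bin of $\lam'$ containing $u_{t+1}$ either contains $u_t$ and keeps its quota, or begins at $u_{t+1}$ and gets its quota from the new value of $N$. Write $s^0$ and $s^1$ for the next state after rejecting and after selecting $u_t$. By backward induction, the largest expected gain of an admissible policy from $u_t,\ldots,u_n$ is given by $D_{n+1}:=0$ and
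\[
D_t(s):=\begin{cases}
\expect\big[\max\{D_{t+1}(s^0),\;v_t+D_{t+1}(s^1)\}\big]&\text{if $N$ is smaller than all quotas in $s$,}\\
D_{t+1}(s^0)&\text{otherwise.}
\end{cases}
\]
It is attained by selecting $u_t$ whenever this is allowed and $v_t\ge D_{t+1}(s^0)-D_{t+1}(s^1)$.

To count the reachable states, fix $t$ and $N$. A stored quota of class $i$ is a multiple of $g_i$ in the interval $[N,N+k_i]$. Since $k_i<qg_i$, it has at most $q$ possible values. At most $m$ quotas are stored, so in total there are at most $(n+1)^2q^m=n^{\mathcal O(q\log q)}$ states.\qed
\end{proof}

\subsubsection{Losses from Rounding}
Next, we show that little is lost by insisting on admissibility.

\begin{lemma}\label{lem:skip}
Some admissible policy has expected gain $(1-2/q)\cdot OPT$.
\end{lemma}

\begin{proof}
Draw $\theta$ uniformly from $\{0,\ldots,q-1\}$. Simulate an optimal online policy, and number its selections $1,2,3,\ldots$ as they occur. Select the same elements, but skip those whose number is congruent to $\theta$ or $\theta+1$ modulo $q$. The simulation continues as if nothing had been skipped. Conditioned on the values and the simulation, each selection is skipped with probability $2/q$. So the expected gain is $(1-2/q)\cdot OPT$.

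Let $I$ be the resulting set, and let $B\in\lam'$ have class $i$. The simulated policy selects at most $c(B)$ elements from $B$, and their numbers are consecutive because the order is left-to-right. These numbers therefore lie in an interval of exactly $c(B)$ integers. At least $2\lfloor c(B)/q\rfloor\ge 2(g_i-1)$ integers in that interval are congruent to $\theta$ or $\theta+1$. Using $c(B)\le k_i+g_i-1$ and~\eqref{eq:quota}, we get
\[
|I\cap B|\;\le\; c(B)-2(g_i-1)\;\le\; k_i-(g_i-1)\;\le\; d_B(I)-N_B(I)\,.
\]
Thus, $I$ is admissible.\qed
\end{proof}

\subsubsection{Putting Everything Together}

\begin{theorem}\label{thm:main}
Left-to-right \lmbs{} admits a PTAS. For $\epsilon\in(0,1/2]$, a deterministic online policy with expected gain at least $(1-\epsilon)\cdot OPT$ can be computed in time $n^{\mathcal O(\epsilon^{-1}\log(1/\epsilon))}$ times a polynomial in the input size.
\end{theorem}

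\begin{proof}
The policy from Lemma~\ref{lem:dp} selects an admissible set, and hence an independent set. By Lemma~\ref{lem:skip}, its expected gain is at least $(1-2/q)\cdot OPT\ge(1-\epsilon)\cdot OPT$. Each entry $D_t(s)$ is evaluated in polynomial time, since the product of the denominators in the input is a common denominator for all entries.\qed
\end{proof}

\section{Extending to Arbitrary Arrival Orders}\label{sec:general}

In this section, we make no assumption on the arrival order. Fix $\epsilon\le 1/10$ such that $1/\epsilon$ is an integer, and let
\[
J:=\epsilon^{-3},\qquad K_j:=\epsilon^{-4j}\quad\text{for }j=1,\ldots,J+1\,.
\]
We may assume that every singleton is a bin of capacity $1$. The inclusion-wise maximal bins among those of capacity at most $K_{J+1}$ then partition $U$. We call them \emph{blocks}. For a vector $x$, we write $x(S):=\sum_{u\in S}x_u$.

\subsection{Linear Programming Relaxation and Rounding Algorithm}

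\subsubsection{Policies on Blocks}
A \emph{policy on} $C\subseteq U$ observes only the elements of $C$ and selects an independent subset of $C$. It can be \emph{restricted} to any $P\subseteq C$ by simulating it with fresh samples for the values in $C\setminus P$ and keeping only its selections in $P$. For each element of $P$, this preserves the joint distribution of its value and the decision on it.

The next lemma is the relaxation of~\cite{ANSS}. We include its proof for completeness.

\begin{lemma}\label{lem:lp}
In polynomial time, we can compute a policy on each block such that
\[
x(B)\le c(B)\ \text{ for all }B\in\lam\qquad\text{and}\qquad \sum_{u\in U}w_ux_u\ge OPT\,.
\]
Here, $x_u$ is the probability that $u$ is selected, and $w_u$ is the expected value of $u$ given that it is selected, with $w_u:=0$ if $x_u=0$.
\end{lemma}

\begin{proof}
Let $u_t$ lie in a block $C$, and let $I$ be an independent set of earlier elements of $C$. The variable $y_t(I)$ stands for the probability that the policy on $C$ holds $I$ when $u_t$ arrives. The variable $z_t(I,v)$ stands for the probability that it holds $I$ and selects $u_t$, given $v_t=v$. Since $|I|\le K_{J+1}$, there are polynomially many variables.

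We require $0\le z_t(I,v)\le y_t(I)$, and $y_t(\varnothing)=1$ if $u_t$ is the first element of $C$. If $u_{t'}$ is the next element of $C$ after $u_t$, we require
\[
y_{t'}(I)=y_t(I)-\expect[z_t(I,v_t)],\qquad y_{t'}(I\cup\{u_t\})=\expect[z_t(I,v_t)]\,.
\]
Whenever $I\cup\{u_t\}$ is dependent, we set $z_t(I,v)=0$ and omit the second equation. Every policy on $C$ satisfies these constraints. Conversely, by induction on $t$, any solution is realized by selecting $u_t$ with probability $z_t(I,v_t)/y_t(I)$ when holding $I$.

Both $x_{u_t}=\sum_I\expect[z_t(I,v_t)]$ and $w_{u_t}x_{u_t}=\sum_I\expect[v_t\,z_t(I,v_t)]$ are linear in the variables. So maximizing $\sum_u w_ux_u$ under the additional constraints $x(B)\le c(B)$ is a linear program. The restrictions of an optimal online policy to the blocks give a feasible solution of value $OPT$.\qed
\end{proof}

\subsubsection{Covers}
A \emph{$j$-cover} is a family $\cov$ of bins, each of capacity at most $K_j$. Its \emph{cost} for a set $S\subseteq U$ is
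\[
\sum_{A\in\cov}c(A)+\frac{x(F)}{\epsilon}\,,\qquad\text{where } F:=S\setminus\bigcup_{A\in\cov}A\,.
\]
Let $\rho_j(S)$ be the minimum cost of a $j$-cover for $S$. This quantity is monotone in $S$, and the empty cover shows that $\rho_j(S)\le x(S)/\epsilon$. An optimal cover consists of disjoint bins. We can find one by processing the bins from the smallest to the largest: each bin either is taken whole, if its capacity is at most $K_j$, or inherits the best covers of its maximal proper sub-bins.

Suppose that $\cov$ is an optimal $j$-cover for $S$, and that a bin $B$ is contained in no member of $\cov$. Then each member lies inside $B$ or is disjoint from $B$. Writing $a(B)$ for the total capacity of the members inside $B$, we have
\begin{equation}\label{eq:local}
a(B)+\frac{x(F\cap B)}{\epsilon}=\rho_j(S\cap B)\,.
\end{equation}
Indeed, the left side is the cost of these members for $S\cap B$, and replacing them by a cheaper cover would improve $\cov$.

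\begin{lemma}\label{lem:scale}
In polynomial time, we can find $j\in\{1,\ldots,J\}$ and $S\subseteq U$ such that $\sum_{u\in S}w_ux_u\ge(1-\epsilon)\sum_{u\in U}w_ux_u$ and
\begin{equation}\label{eq:light}
\rho_j(S\cap B)\le(1+\epsilon)\,c(B)\qquad\text{for all bins $B$ with }c(B)\le K_{j+1}\,.
\end{equation}
\end{lemma}

\begin{proof}
List the elements in non-increasing order of $w_u$, and let $H_u$ be the prefix of this list that ends with $u$. For a given $j$, say that a set $H$ \emph{overloads} a bin $B$ if $c(B)\le K_{j+1}$ and $\rho_j(H\cap B)>(1+\epsilon)c(B)$. Let $S_j$ consist of the elements $u$ such that $H_u$ overloads no bin containing $u$. Then $S_j$ satisfies~\eqref{eq:light}, because $S_j\cap B\subseteq H_u$ for the last element $u$ of $S_j\cap B$ in the list.

Fix a prefix $H$, and let $\mathcal B$ be the family of maximal bins overloaded by $H$. These bins are disjoint, and by monotonicity their union contains $H\setminus S_j$. Every $B\in\mathcal B$ has $c(B)>K_j$, as otherwise $\{B\}$ would be a $j$-cover of cost $c(B)$ for $H\cap B$. Thus $\rho_j(H\cap B)>K_j$, so no bin of capacity at most $K_j$ contains $B$.

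Take an optimal $j$-cover for $H$, and for each $B\in\mathcal B$ replace its members inside $B$ by $B$ itself. The result is a $(j+1)$-cover. By~\eqref{eq:local}, each replacement saves at least $\epsilon\, c(B)\ge\epsilon\, x(B)$. Hence,
\[
\epsilon\cdot x(H\setminus S_j)\le\rho_j(H)-\rho_{j+1}(H)\,.
\]
Summing over $j$ and using $\rho_1(H)\le x(H)/\epsilon$ gives $\sum_{j=1}^J x(H\setminus S_j)\le\epsilon^{-2}x(H)$. The vector $w$ is a nonnegative combination of indicator vectors of prefixes, so
\[
\sum_{j=1}^J\ \sum_{u\notin S_j}w_ux_u\le\epsilon^{-2}\sum_{u\in U}w_ux_u\,.
\]
Since $J=\epsilon^{-3}$, one of the sets $S_j$ is as required.\qed
\end{proof}

\subsubsection{Algorithm}
We now split the blocks into pieces and run the pieces independently. The pieces defined below are disjoint, their union contains $S$, and each of them lies in a block.

\medskip
\begin{algorithm}[H]
\caption{Rounding for arbitrary arrival orders}\label{alg:general}
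Compute the policies from Lemma~\ref{lem:lp}, and then $j$ and $S$ from Lemma~\ref{lem:scale}\;
Compute an optimal $j$-cover $\cov$ for $S$, and let $F:=S\setminus\bigcup_{A\in\cov}A$. The \emph{pieces} are the members of $\cov$ and the singletons $\{u\}$ with $u\in F$\;
On each piece, run an independent copy of the policy of its block, restricted to the piece. Call the elements selected by these copies \emph{suggested}. The copies ignore the outcome of Step~\ref{step:select}\;
\emph{Mark} each suggested element independently with probability $1-3\epsilon$. Select a marked element if the selected set stays independent\label{step:select}\;
\end{algorithm}

\subsection{Analysis}

\subsubsection{Losses from Discarding Marked Elements}
The next bound holds conditionally on everything that the piece of an element observes, and so in particular on the value of the element.

\begin{lemma}\label{lem:blocked}
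Let $u$ lie in a piece. Condition on any run of the copy on this piece in which $u$ is suggested, and on $u$ being marked. Then $u$ is selected with probability at least $1-6\epsilon$.
\end{lemma}

\begin{proof}
For a bin $B$ containing $u$, let $Z_B$ be the number of marked elements in $B\setminus\{u\}$, and call $B$ \emph{full} if $Z_B\ge c(B)$. The element $u$ is selected unless one of these bins is full. A bin contained in a member of $\cov$ is never full, since each copy suggests an independent set. From now on, we consider only the other bins containing $u$. They form a chain, and they satisfy~\eqref{eq:local}. We divide them into three types.

\smallskip
\textbf{Small bins: $c(B)\le K_j$.}
Here $\rho_j(S\cap B)\le c(B)$, so~\eqref{eq:local} gives $x(F\cap B)\le\epsilon\,(c(B)-a(B))$. Let $r(B):=c(B)-a(B)$ if $u\in F$, and $r(B):=c(B)-a(B)+1$ otherwise. Then $r(B)$ is a positive integer, where in the first case we use $x_u>0$.

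The members of $\cov$ inside $B$ suggest at most $a(B)$ elements, and $u$ is one of these if $u\notin F$. So if $B$ is full, at least $r(B)$ elements of $(F\cap B)\setminus\{u\}$ are suggested. Among the small bins with $r(B)=r$, it suffices to bound the probability of this last event for the inclusion-wise largest one. The elements of $F$ are suggested independently, so that probability is at most
\[
\frac{x(F\cap B)^r}{r!}\le\frac{(\epsilon r)^r}{r!}\le(e\epsilon)^r\,.
\]
Thus, some small bin is full with probability at most $\sum_{r\ge1}(e\epsilon)^r\le4\epsilon$.

\smallskip
\textbf{Medium bins: $K_j<c(B)\le K_{j+1}$.}
By~\eqref{eq:local} and~\eqref{eq:light}, we have $a(B)+x(F\cap B)\le(1+\epsilon)c(B)$. The members of $\cov$ inside $B$ suggest at most $a(B)$ elements. So $Z_B$ is stochastically dominated by a sum of independent Bernoulli variables: $a(B)$ of them with mean $1-3\epsilon$, and one with mean $(1-3\epsilon)x_f$ for each $f\in F\cap B$. This sum has mean at most $(1-2\epsilon)c(B)$ and variance at most $c(B)$.

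\smallskip
\textbf{Big bins: $c(B)>K_{j+1}$.}
Here $Z_B$ is a sum of independent variables in $[0,K_j]$, one for each piece inside $B$. The conditioning affects only the piece of $u$. So the mean of $Z_B$ is at most $K_j+(1-3\epsilon)x(B)\le(1-2\epsilon)c(B)$, and its variance is at most $K_j\,c(B)$.

\smallskip
Let $b:=1$ for medium bins and $b:=K_j$ for big bins. In both cases $c(B)>b/\epsilon^4$, and Chebyshev's inequality gives
\[
\prob[Z_B\ge(1-\epsilon)c(B)]\le\frac{b}{\epsilon^2c(B)}\,.
\]
Consider the bins of one of these two types. Repeatedly pick the inclusion-wise largest remaining bin $B$, and remove all remaining bins of capacity at least $(1-\epsilon)c(B)$, including $B$. If a bin removed in this step is full, then $Z_B\ge(1-\epsilon)c(B)$. Each picked capacity is less than $1-\epsilon$ times the previous one, and all of them exceed $b/\epsilon^4$. Hence, some bin of this type is full with probability at most $\sum_{i\ge0}\epsilon^2(1-\epsilon)^i=\epsilon$.

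The three types together contribute at most $6\epsilon$.\qed
\end{proof}

\subsubsection{Putting Everything Together}

\begin{theorem}\label{thm:general}
\lmbs{} admits a PTAS, with no restriction on the laminar family or the arrival order.
\end{theorem}

\begin{proof}
For fixed $\epsilon$, Algorithm~\ref{alg:general} runs in polynomial time and selects an independent set. Each $u\in S$ is suggested with probability $x_u$, and has expected value $w_u$ given that it is suggested. By Lemmas~\ref{lem:blocked}, \ref{lem:scale} and~\ref{lem:lp}, the expected gain is at least
\[
(1-3\epsilon)(1-6\epsilon)\sum_{u\in S}w_ux_u\;\ge\;(1-10\epsilon)\sum_{u\in U}w_ux_u\;\ge\;(1-10\epsilon)\cdot OPT\,.
\]
Since $\epsilon$ can be taken arbitrarily small, the theorem follows.\qed
\end{proof}

\begin{corollary}[Theorem~3 from~\cite{DP}]
For each constant $L$, there is a PTAS for the \lmbs{} instances with the following property: every element belongs to at most $L$ bins $B$ such that the restriction of the instance to $B$ is not left-to-right.
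\end{corollary}

\begin{thebibliography}{99}

\bibitem{ANSS}
Anari, N., Niazadeh, R., Saberi, A., Shameli, A.: Linear programming based near-optimal pricing for laminar Bayesian online selection. arXiv:1807.05477. Preliminary version in EC (2019)

\bibitem{Baker}
Baker, B.S.: Approximation algorithms for NP-complete problems on planar graphs. J. ACM \textbf{41}(1), 153--180 (1994)

\bibitem{DGIM}
Datar, M., Gionis, A., Indyk, P., Motwani, R.: Maintaining stream statistics over sliding windows. SIAM J. Comput. \textbf{31}(6), 1794--1813 (2002)

\bibitem{DP}
DeHaan, I., Pashkovich, K.: Matroid Bayesian online selection. arXiv:2406.00224 (2024)

\bibitem{DGRTT}
D\"utting, P., Gergatsouli, E., Rezvan, R., Teng, Y., Tsigonias-Dimitriadis, A.: Prophet secretary against the online optimal. In: EC (2023)

\bibitem{Edmonds}
Edmonds, J.: Submodular functions, matroids, and certain polyhedra. In: Combinatorial Structures and Their Applications, pp. 69--87. Gordon and Breach (1970)

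\bibitem{FSZ}
Feldman, M., Svensson, O., Zenklusen, R.: Online contention resolution schemes. In: SODA (2016)

\bibitem{FLX}
Fu, H., Li, J., Xu, P.: A PTAS for a class of stochastic dynamic programs. In: ICALP (2018)

\bibitem{GT}
Gibbons, P.B., Tirthapura, S.: Distributed streams algorithms for sliding windows. In: SPAA (2002)

\bibitem{HKLOS}
Halman, N., Klabjan, D., Li, C.L., Orlin, J., Simchi-Levi, D.: Fully polynomial time approximation schemes for stochastic dynamic programs. SIAM J. Discrete Math. \textbf{28}(4), 1725--1796 (2014)

\bibitem{HM}
Hochbaum, D.S., Maass, W.: Approximation schemes for covering and packing problems in image processing and VLSI. J. ACM \textbf{32}(1), 130--136 (1985)

\bibitem{KW}
Kleinberg, R., Weinberg, S.M.: Matroid prophet inequalities. In: STOC (2012)

\bibitem{KS}
Krengel, U., Sucheston, L.: On semiamarts, amarts, and processes with finite value. In: Probability on Banach Spaces, pp. 197--266. Dekker (1978)

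\bibitem{OSS}
Oliveira, T., Singh, M., Singla, S.: Philosopher and prophet inequalities for divisible items. arXiv:2607.11742 (2026)

\bibitem{PPSW}
Papadimitriou, C., Pollner, T., Saberi, A., Wajc, D.: Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In: EC (2021)

\end{thebibliography}

\end{document}
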